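\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}\newcommand{\C}{\mathbb{C}}\newcommand{\Z}{\mathbb{Z}}\newcommand{\E}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}\newcommand{\gh}{\mathfrak{h}}\newcommand{\gk}{\mathfrak{k}}\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gb}{\mathfrak{b}}\newcommand{\gu}{\mathfrak{u}}\newcommand{\gm}{\mathfrak{m}}\newcommand{\gS}{\mathfrak{S}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cH}{\mathcal{H}}\newcommand{\cI}{\mathcal{I}}\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}\newcommand{\cN}{\mathcal{N}}\newcommand{\cP}{\mathcal{P}}\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}\newcommand{\cF}{\mathcal{F}}
\newcommand{\bG}{\mathbf{G}}\newcommand{\bB}{\mathbf{B}}\newcommand{\bN}{\mathbf{N}}\newcommand{\bL}{\mathbf{L}}\newcommand{\be}{\mathbf{e}}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\re}{\mathrm{Re}\,}
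\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\Sym}{Sym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The space of archimedean Bump-Friedberg integrals]{Minimal $K$-types and the space of archimedean Bump-Friedberg integrals on $\GL(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every irreducible generic representation of $\GL(n,\R)$ or $\GL(n,\C)$, we determine all functions which occur as Bump-Friedberg integrals, both for $K$-finite data, degree by degree, and for smooth data. We also determine the $K$-finite data whose integral vanishes. As an application, we classify the $K$-finite test vectors.
\end{abstract}

\maketitle

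\section*{Introduction}

The integral of Bump and Friedberg \cite{BF} represents the product of the standard and the exterior square $L$-functions on $\GL(n)$. To use it at an archimedean place, one wants to know which functions of $s=(s_1,s_2)$ occur as local integrals $Z(s,W,\Phi)$, and which data give exactly
\[
\bL(s)=L(s_1,\Pi)L(s_2,\Pi,\wedge^2).
\]
Such data are called test vectors. Hirano, Ishii and Miyazaki \cite{HIM} found one for each irreducible generic representation $\Pi$ of $\GL(4,\R)$, by means of explicit Whittaker functions. They expect other data to give polynomial multiples of $\bL$, and they note the lack of a principle for making the polynomial equal to $1$.

We compute the image and the kernel of the zeta integral. Let $F=\R$ or $\C$, let $n\ge2$, and let $\Pi$ be any irreducible generic representation of $\GL(n,F)$. Let $\cV_k$ be the span of the tensors $W\otimes\Phi$ in which $W$ is obtained from the minimal $K$-type by at most $a$ derivatives, $\Phi$ is the Gaussian times a polynomial of degree at most $b$, and $2a+b\le k$. If $\kappa_1,\dots,\kappa_r$ are the discrete parameters of $\Pi$ (\S\ref{subsec:gps}), put
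\begin{equation}\label{eq:d}
d=\begin{cases}
\#\{i\mid \kappa_i\text{ is odd}\}&\text{if }F=\R,\\
\sum_{j\ge1}\bigl(\#\{i\mid\kappa_i\ge j\}-\#\{i\mid\kappa_i\le-j\}\bigr)^2&\text{if }F=\C.
\end{cases}
\end{equation}
We prove the following.
\begin{itemize}
\item The integrals of the elements of $\cV_k$ are exactly the functions $P(s)\bL(s)$ with $P$ a polynomial of degree at most $(k-d)/2$. Thus the first non-vanishing integral is always a constant multiple of the $L$-factor (Theorem \ref{thm:finite}).
\item The integral vanishes on $\bigcup_k\cV_k$ only where its equivariance forces it to. The test vectors in this space form a single coset of these trivial relations, with an explicit representative (Theorem \ref{thm:finite}).
\item Either the minimal $K$-type contains a test vector, or the integral vanishes on it identically. For $F=\R$ the first case occurs if and only if no odd $\kappa_i$ is repeated (Theorem \ref{thm:min}).
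\item The integrals of smooth data, taken in the completed tensor product, are exactly the entire multiples of $\bL$ which decrease rapidly in vertical strips (Theorem \ref{thm:smooth}).
\end{itemize}

\medskip

Before \cite{HIM}, test vectors were known for spherical representations (Stade \cite{St}, Humphries and Jo \cite{HJ}) and for principal series representations of $\GL(n,\R)$ (Ishii \cite{Is}). Recently Jin, Liu and Sun \cite{JLS} proved that $Z/\bL$ is entire and satisfies the expected functional equation. They also proved that these quotients have no common zero if the exponents of $\Pi$ differ by less than $1/2$. Their theorem is our main analytic input. For integrals in one variable, the space of smooth integrals was determined by Jacquet \cite{Ja} in the Rankin-Selberg case. Jo and Yadav \cite{JY} expressed the $L$-factors as finite sums of Flicker and Jacquet-Shalika integrals.

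\medskip

We use no formula for Whittaker functions. The main step is to show that $\bigcup_k\cV_k$, modulo the trivial relations, is a cyclic $\C[s_1,s_2]$-module generated in degree $d$. In \S\ref{sec:K} we pass to an associated graded module. In \S\ref{sec:coinv}, classical invariant theory turns the problem into one about modules over $\C[z_1,\dots,z_k]\rtimes\gS_k$, and we solve it on the cotangent bundle of an auxiliary flag variety. The functor used for this reduction is a graded form of those of Ciubotaru and Trapa \cite{CT} and of Chan and Wong \cite{CW}. Graded modules are also used in \cite{MO}, to bound multiplicities for the Rankin-Selberg pair. In \S\ref{sec:BF} we identify the integral of the generator through difference equations, and then treat smooth data.

As in \cite{HIM}, the integrals here are untwisted. We do not treat the twists of the exterior square by ramified characters, which \cite{JLS} allows.

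\section{Basic objects}

\subsection{Groups and algebras}
Let $|\cdot|$ be the normalized absolute value of $F$, and $\psi(t)=\exp(2\pi\sqrt{-1}\tr_{F/\R}t)$. Let $G=\GL(n,F)$, let $K$ be $\mathrm{O}(n)$ or $\mathrm{U}(n)$, and let $N$ be the upper unitriangular subgroup, with the character $\psi(u)=\psi(\sum_iu_{i,i+1})$. We write $\g=\gk\oplus\gp$ for the complexified Lie algebra of the real group $G$. The matrix units are denoted by $E_{i,j}$, and the standard row vectors by $e_i$.

Let $J=\diag((-1)^{n-1},\dots,-1,1)$, and let $H$ be its centralizer in $G$. An element $h\in H$ is determined by its submatrices $h_1$ and $h_2$ with odd and with even indices. We put
\[
\Delta_1(h)=|\det h_1|/|\det h_2|,\qquad \Delta_2(h)=|\det h_2|.
\]
Let $\gh$ and $\gh^1$ be the complexified Lie algebras of $H$ and of $\ker\Delta_1\cap\ker\Delta_2$. Put $K_H=K\cap H$, $\gp_H=\gp\cap\gh$ and $\gp_H^1=\gp\cap\gh^1$. Then $\gp_H=\gp_H^1\oplus\C Y_1\oplus\C Y_2$, where $Y_1,Y_2$ are central in $\gh$ and $d\Delta_i(Y_j)=\delta_{ij}$.

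Let $V$ be the space of row vectors $x\in F^n$ with $xJ=x$. The group $H$ acts on the Schwartz space $\cS(V)$ by right translation. Let $\C[V]$ be the ring of polynomials on the real vector space $V$, and put
\[
\Phi_0(x)=\exp(-\pi[F:\R]\,x\,{}^t\bar x),\qquad \cS_0(V)=\C[V]\Phi_0.
\]

\subsection{Generalized principal series representations}\label{subsec:gps}
We define representations $\sigma_\kappa$ as follows.
\begin{itemize}
\item Let $F=\R$. For $\kappa=0,1$, $\sigma_\kappa$ is the character $\mathrm{sgn}^\kappa$ of $\R^\times$. For $\kappa\ge2$, it is the discrete series representation of $\GL(2,\R)$ which is trivial on positive scalars and has $\mathrm{SO}(2)$-weights $\pm\kappa,\pm(\kappa+2),\dots$.
\item Let $F=\C$. For $\kappa\in\Z$, $\sigma_\kappa$ is the character $t\mapsto(t/|t|^{1/2})^\kappa$ of $\C^\times$.
\end{itemize}
Fix $\kappa_1,\dots,\kappa_r$ such that the sizes of the corresponding groups add up to $n$. For $\nu\in\C^r$, let $\Pi_\nu$ be the smooth representation of $G$ obtained from $\boxtimes_i\,\sigma_{\kappa_i}|\det|^{\nu_i}$ by normalized induction from the lower block triangular subgroup. We realize all $\Pi_\nu$ on one $K$-module. Every irreducible generic representation is some $\Pi_\nu$ \cite[Theorem 6.2]{Vo}, and $\Pi_\nu$ is irreducible for imaginary $\nu$.

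From now on $\Pi=\Pi_\nu$ is irreducible. We identify it with its $\psi$-Whittaker model by the Jacquet integral, and write $\Pi_K$ for its $K$-finite part.

If $F=\R$, let $\lambda$ be the partition formed by the positive $\kappa_i$. If $F=\C$, let $\lambda=(\lambda^+,\lambda^-)$, where $\lambda^\pm$ is formed by the positive numbers among the $\pm\kappa_i$. A \emph{column pair} consists of the columns $2i-1$ and $2i$ of $\lambda$ if $F=\R$, and of the $i$-th columns of $\lambda^+$ and $\lambda^-$ if $F=\C$. We denote the two lengths by $j\ge j'\ge0$. Then \eqref{eq:d} reads
\begin{equation}\label{eq:d2}
d=\sum_{\text{column pairs}}(j-j')^{[F:\R]}.
\end{equation}

\section{The minimal $K$-type and its filtration}\label{sec:K}

\subsection{A realization by tensors}
Let $\E=F^n\otimes_\R\C$, formed from column vectors, and let $\langle\,,\rangle$ be the bilinear extension of $\re({}^t\bar uu')$. If $F=\C$, then $\E$ is the sum of two isotropic subspaces $\E^\pm$, on which a central element $t\in K$ acts by $t^{\mp1}$. The space $\gp$ consists of the self-adjoint endomorphisms of $\E$, preserving $\E^\pm$ if $F=\C$.

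Let $I$ be the set of boxes of $\lambda$, so that $I=I^+\sqcup I^-$ if $F=\C$. Let $\gS$ be the group of permutations of $I$, preserving $I^\pm$ if $F=\C$. Its irreducible representations are the Specht modules $S^\mu$. We order the $\mu$ by dominance, componentwise if $F=\C$. For a vector space $U$, with a decomposition $U^+\oplus U^-$ if $F=\C$, we put $U^I=\bigotimes_{a\in I}U_a$. Here $U_a=U$ if $F=\R$, and $U_a=U^\pm$ for $a\in I^\pm$ if $F=\C$.

\begin{lem}\label{lem:Ktypes}
(i) $(\Pi_K\otimes\E^{\otimes j})^K=0$ for $j<\#I$.

(ii) The $\gS$-module $(\Pi_K\otimes\E^I)^K$ contains $S^\lambda$ once. Its other constituents are $S^\mu$ with $\mu>\lambda$.
\end{lem}

\begin{proof}
Let $\prod K(i)$ be the intersection of $K$ with the Levi subgroup, and write $\E=\bigoplus\E(i)$ accordingly. By Frobenius reciprocity, $(\Pi_K\otimes\E^{\otimes j})^K$ is the direct sum, over all ways of distributing the $j$ factors among the blocks, of the spaces $\bigotimes_i(\sigma_{\kappa_i}\otimes\E(i)^{\otimes j_i})^{K(i)}$. By weights, the $i$-th factor is zero if $j_i$ is less than the size $\max(\kappa_i,-\kappa_i)$ of $\kappa_i$. If $j_i$ equals this size, it is a line of symmetric tensors, which for $F=\C$ involves only $\E^+$ or only $\E^-$ according to the sign of $\kappa_i$. This gives (i). It also shows that the module in (ii) is induced from the trivial character of the Young subgroup of type $\lambda$, so (ii) is Young's rule.
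\end{proof}

Hence exactly one $K$-type $\tau$ of $\Pi$ satisfies $S^\lambda\subset(\tau\otimes\E^I)^K$, and it has multiplicity one. By (i), it is dual to the space of traceless tensors of symmetry type $\lambda$. This is the minimal $K$-type of $\Pi$. We fix a non-zero vector
\[
t_\lambda\in S^\lambda\subset(\tau\otimes\E^I)^K
\]
which is alternating in each column of $\lambda$. Such a vector is unique up to a scalar.

\subsection{The graded module}\label{subsec:graded}
The $(\gh,K_H)$-module $\cV=\Pi_K\otimes\cS_0(V)$ is the union of the subspaces
\[
\cV_k=\sum_{2a+b\le k}U_a(\g)\tau\otimes\C[V]_{\le b}\Phi_0,
\]
where $U_a(\g)$ is the standard filtration of the enveloping algebra. We give $\gp\subset\Sym(\gp)$ the degree $2$. Let $\cM$ be the quotient of $\Sym(\gp)\otimes\tau$ by the submodule generated by all those $K$-types in positive degrees which do not occur in $\Pi_K/\tau$. We put
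\[
\cP=\cM\otimes\C[V].
\]
This graded module does not depend on $\nu$, and there is a natural surjection $\cP\to\gr\cV$. Since $\tau$ occurs in $\cM$ only in degree $0$, the $K$-invariants of positive degree in $\Sym(\gp)$ act on $\cM$ by zero.

We identify $V\otimes_\R\C$ with the fixed space of $J$ in $\E$, by $x\mapsto{}^t\bar x$. An element $Y\in\gp_H$ maps $\cV_k$ to $\cV_{k+2}$. On $\gr\cV$ it acts as multiplication by $Y-2\pi[F:\R]\langle Yx,x\rangle$, and we let it act on $\cP$ in the same way. We regard $\Sym(\gp)$ as the ring of polynomials in $X\in\gp$, through a multiple of the trace form. For a suitable multiple, the ideal of $\Sym(\gp)\otimes\C[V]$ generated by these operators is given by the equation
\begin{equation}\label{eq:rel}
JX+XJ=[x],\qquad
[x]=\begin{cases}x\langle x,\cdot\rangle&\text{if }F=\R,\\ x^+\langle x^-,\cdot\rangle+x^-\langle x^+,\cdot\rangle&\text{if }F=\C.\end{cases}
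\end{equation}
Indeed, $\frac12(X+JXJ)$ is the projection of $X$ to $\gp_H$, while $[x]=J[x]$ lies in $\gp_H$ and $\tr_\E([x]Y)=\langle Yx,x\rangle$.

\subsection{Construction of covariants}\label{subsec:cov}
Let $U$ carry a symmetric bilinear form $g$, an endomorphism $Y$ and a linear form $c$. If $F=\C$, we require $U^\pm$ to be isotropic and $Y$-stable. We give $g,c,Y$ the degrees $0,1,2$.

A \emph{matching} $\gm$ is a set of disjoint two-element subsets of $I$, each meeting both $I^+$ and $I^-$ if $F=\C$. It defines a linear form on $U^I$ by
\[
\theta_\gm(\otimes_au_a)=\prod_{\{a,b\}\in\gm}g(u_a,u_b)\prod_{a\text{ unmatched}}c(u_a).
\]

For a column pair, let $u_1,\dots,u_j$ and $u_1',\dots,u'_{j'}$ be the vectors placed in its two columns. Put $\gamma=g(u_1',\cdot)\wedge\dots\wedge g(u'_{j'},\cdot)$ and $\omega(u,u')=g(Yu,u')-g(u,Yu')$, and consider
\begin{equation}\label{eq:factor}
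\begin{cases}
(\gamma\wedge\omega^{\wedge p}\wedge c^{\wedge e})(u_1,\dots,u_j)&\text{if }F=\R,\ j-j'=2p+e,\ e\in\{0,1\},\\
(\gamma\wedge c\wedge cY\wedge\dots\wedge cY^{j-j'-1})(u_1,\dots,u_j)&\text{if }F=\C.
\end{cases}
\end{equation}
Let $\theta_\lambda(\otimes_au_a)$ be the product of these expressions over all column pairs. By \eqref{eq:d2} it has degree $d$. If $z_a$ denotes the action of $Y$ on the $a$-th factor of $U^I$, then expanding \eqref{eq:factor} gives
\begin{equation}\label{eq:expand}
\theta_\lambda=\sum_\gm\theta_\gm\circ p_\gm(z),
\end{equation}
with polynomials $p_\gm$ which depend only on $\lambda$.

For $(U,g,Y,c)=(\E,\langle J\cdot,\cdot\rangle,X,\langle x,\cdot\rangle)$ we obtain an element $\theta_\lambda(t_\lambda)$ of $\Sym(\gp)\otimes\tau\otimes\C[V]$. Symmetrizing in $\gp$ and multiplying by $\Phi_0$, we turn it into a vector
\[
v_0=v_0(\nu)\in\cV_d.
\]
The same formula defines $v_0(\nu)$ for all $\nu\in\C^r$, as a polynomial function of $\nu$.

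\section{Coinvariants}\label{sec:coinv}

We use the fundamental theorems of invariant theory for the orthogonal and the general linear groups (see \cite{GW}).

\subsection{Reduction to the symmetric group}
Let $\cA=\C[z_a\mid a\in I]\rtimes\gS$. For an $\cA$-module $T$, let $B(T)$ be the vector space generated by symbols $[t,\gm]$, linear in $t\in T$, with the relations
\[
[wt,w\gm]=[t,\gm]\quad(w\in\gS),\qquad
[(z_a+z_b)t,\gm]=[t,\gm\setminus\{\{a,b\}\}]\quad(\{a,b\}\in\gm).
\]
The functor $B$ preserves surjections. Following \eqref{eq:expand}, we put $\theta_\lambda[t]=\sum_\gm[p_\gm(z)t,\gm]$.

The algebra $\cA$ acts on $(\cM\otimes\E^I)^K$, with $z_a$ acting as $X$ on the $a$-th factor. Let $T_\Pi=\cA t_\lambda$. The $z_a$ are nilpotent by the Cayley-Hamilton theorem, so $T_\Pi$ is finite dimensional. Its part of degree $0$ is $S^\lambda$. By Lemma \ref{lem:Ktypes} (ii), its parts of positive degree contain only $S^\mu$ with $\mu>\lambda$.

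\begin{lem}\label{lem:reduce}
The rule $[t,\gm]\mapsto\theta_\gm(t)$ defines a surjection $B(T_\Pi)\to(\cP/\gp_H\cP)^{K_H}$.
\end{lem}

\begin{proof}
The map is well defined by \eqref{eq:rel}. That equation says that $X=X_0+\frac12[x]$ with $JX_0=-X_0J$. As $t_\lambda$ gives a surjection $(\E^I)^*\to\tau$, the target consists of the elements $\theta(t_\lambda)$, where $\theta$ runs over the $K_H$-invariant polynomials in $X_0,x,(u_a)_{a\in I}$ which are multilinear in the $u_a$. The complexification of $K_H$ is a product of two orthogonal or two general linear groups. Hence $\theta$ is a polynomial in the functions
\[
\tr X_0^i,\qquad\langle x,X_0^ix\rangle,\qquad\langle x,X_0^iu_a\rangle,\qquad\langle u_a,J^eX_0^iu_b\rangle\quad(e=0,1).
\]

We first show that the functions of the first two kinds act by zero, apart from the constants. Take determinants on $\E$ if $F=\R$, and on $\E^+$ if $F=\C$. Since $[x]$ has rank at most one there,
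\[
\det(t-X)=\det(t-X_0)\Bigl(1-\frac1{2[F:\R]}\sum_{i\ge0}\langle x,X_0^ix\rangle t^{-i-1}\Bigr).
\]
Conjugation by $J$ shows that $\det(t-X_0)$ has the parity of $t^n$, and that only even $i$ contribute. The left side acts on $\cM$ as $t^n$. Separating the two parities, we see that $\det(t-X_0)$ acts as $t^n$, and that the sum acts as zero.

Now work modulo these functions. From $X_0^i=X^i-\frac12\sum_{p<i}X_0^p[x]X^{i-1-p}$ we get $\langle x,X_0^iu_a\rangle\equiv\langle x,X^iu_a\rangle$. The same identity shows that $\langle u_a,J^eX_0^iu_b\rangle$ differs from $\langle u_a,J^eX^iu_b\rangle$ by a combination of the products $\langle x,X^pu_a\rangle\langle x,X^{i-1-p}u_b\rangle$. So we may assume that $\theta$ is a product of factors $\langle x,X^iu_a\rangle$ and $\langle u_a,J^eX^iu_b\rangle$.

If a factor has $e=0$, then $\theta(t_\lambda)$ is computed from a contraction of $z_b^it_\lambda$. This contraction lies in $(\cM\otimes\E^{\otimes(\#I-2)})^K$, which is zero by Lemma \ref{lem:Ktypes} (i). Otherwise $\theta$ is some $\theta_\gm$ composed with a monomial in the $z_a$.
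\end{proof}

\subsection{Line bundles on a cotangent bundle}
Let $\ell\ge\#I$. In the rest of this section, $U=\C^\ell$ and $\bG=\GL(U)$ if $F=\R$, while $U^\pm=\C^\ell$ and $\bG=\GL(U^+)\times\GL(U^-)$ if $F=\C$. Let $(\be_i)$ be the standard basis of $U$; for $F=\C$ it has two blocks $(\be_i^\pm)$. Let $\bB\supset\bN$ be the upper triangular and unitriangular subgroups, with Lie algebras $\gb\supset\gu$. Let $R$ be the ring of polynomials on the Lie algebra of $\bG$, and $V_\mu$ the irreducible $\bG$-module of highest weight $\mu$.

For a rational $\bB$-module $M$, let $\cH^i(M)$ be the $i$-th cohomology of the vector bundle on $\bG/\bB$ with fibre $M\otimes\C_{-\lambda}$. Then $\cH^0(\C)=V_\lambda^*$, and $\cH^0(M)^\bG$ is the space $M^{(\lambda)}$ of $\bB$-eigenvectors of weight $\lambda$. We put $\cN=\cH^0(\C[\gu])$.

The next lemma is known (Broer \cite{Br}; see also \cite{Be}). We include a proof.

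\begin{lem}\label{lem:Broer}
We have $\cH^i(\C[\gu])=0$ for $i>0$. The module $\cN$ is the quotient of $R\otimes V_\lambda^*$ by a submodule generated in positive degrees by representations $V_\mu^*$ with $\mu\le\lambda$.
\end{lem}

\begin{proof}
By \cite[Theorems 5.1.2 and 5.4.1]{We}, there is a finite minimal equivariant complex of graded free $R$-modules
\[
F_i=\bigoplus_jR\otimes\cH^j(\wedge^{i+j}\gb),\qquad H_{-i}(F_\bullet)=\cH^i(\C[\gu]),
\]
in which the displayed generators have polynomial degree $i+j$. The only generators of degree $0$ are $V_\lambda^*\subset F_0$.

Let $\rho$ be half the sum of the positive roots. By Bott's theorem, if $V_\mu^*$ occurs among the generators, then $\mu+\rho$ is conjugate to $\lambda+(\rho-\beta)$, where $\beta$ is a sum of distinct positive roots. Every conjugate of $\rho-\beta$ is $\le\rho$, so $\mu\le\lambda$. If $V_\mu^*$ occurs in a positive degree of $\cH^i(\C[\gu])$, then $\mu+\rho$ is the dominant conjugate of $\lambda+\rho+\beta$, where $\beta$ is a non-zero sum of positive roots. So $\mu>\lambda$.

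Take the least $i$ with $F_i\ne0$. By minimality, the generators of $F_i$ survive in $H_i(F_\bullet)$. They must therefore have degree $0$. Hence $i=0$ and $F_0=R\otimes V_\lambda^*$, which gives both assertions.
\end{proof}

\subsection{A complete intersection and its semi-invariants}
Let $Q$ be the space of forms $g$ on $U$ as in \S\ref{subsec:cov}. Let $A$ be the quotient of $\C[\gb\times Q\times U^*]$ by the $\dim Q$ equations
\begin{equation}\label{eq:U}
g(Yu,u')+g(u,Yu')=c(u)c(u'),
\end{equation}
where $u\in U^+$ and $u'\in U^-$ if $F=\C$. Let $y_i$ be the diagonal entries of $Y$, and let $A_0$ be the quotient of $A$ by all $y_i$.

\begin{lem}\label{lem:ci}
The equations \eqref{eq:U} and the $y_i$ form a regular sequence, in any order. In particular $A$ is free over $\C[y]$.
\end{lem}

\begin{proof}
The equations are homogeneous for the positive grading in which all coordinates have degree one. So it suffices to show that the solutions with $Y\in\gu$ have dimension at most $\dim\gu+\dim U$.

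By Gaussian elimination, every $\bN$-orbit in $Q$ contains a form $g_0$ whose matrix has at most one non-zero entry in each row. Fix the positions of these entries. They are given by $t$ disjoint sets $\{i,j\}$, possibly with $i=j$, and $g_0$ varies in a $t$-dimensional family. For such a set, and for $Y\in\gu$, we have $g_0(Y\be_i,\be_j)=g_0(\be_i,Y\be_j)=0$. Thus $c(\be_i)c(\be_j)=0$, and $c$ lies in a set of dimension $\dim U-t$. Given $g_0$ and $c$, the element $Y$ lies in a coset of the stabilizer of $g_0$ in $\gu$. The solutions over these orbits therefore have dimension at most
\[
t+\dim\bN g_0+(\dim\gu-\dim\bN g_0)+(\dim U-t).\qedhere
\]
\end{proof}

Let $\be_\lambda\in U^I$ be the tensor with $\be_i$ (or $\be_i^\pm$) in the boxes of the $i$-th row. Put $f_\lambda=\theta_\lambda(\be_\lambda)\in A$. Since \eqref{eq:factor} is $\bG$-invariant and alternating in each column, $f_\lambda$ lies in $A^{(\lambda)}$.

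\begin{lem}\label{lem:semi}
We have $A^{(\lambda)}=\C[y]f_\lambda$.
\end{lem}

\begin{proof}
The left side of \eqref{eq:U} is a triangular operator on $Q$, with eigenvalue $y_i+y_j$ on the coordinate $g_{ij}=g(\be_i,\be_j)$. Let $\delta$ be its determinant. By Lemma \ref{lem:ci},
\begin{equation}\label{eq:loc}
A\subset A[\delta^{-1}]=\C[\gb\times U^*][\delta^{-1}].
\end{equation}
In particular $A$ is a domain.

We claim that $f_\lambda\ne0$. It is enough to give, for each factor \eqref{eq:factor}, a solution of \eqref{eq:U} at which it is non-zero. We take $Y$ diagonal, and all coordinates not listed below equal to zero.
\begin{itemize}
\item Let $F=\R$. Put $g_{ii}=1$ for $i\le j'$. For each of the next $p$ pairs $(i,i+1)$, put $g_{i,i+1}=1$ and $y_i=-y_{i+1}=1$. If $e=1$, put $g_{jj}=c(\be_j)=2y_j=1$.
\item Let $F=\C$, with the longer column in $\lambda^+$, say. Put $g(\be_i^+,\be_i^-)=1$ for $i\le j'$. Put $c(\be_i^+)=1$ and $Y\be_i^+=i\be_i^+$ for $j'<i\le j$. The factor is then a Vandermonde determinant.
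\end{itemize}

Now let $f\in A^{(\lambda)}$. A generic $Y\in\gb$ is diagonalized by the element of $\bN$ with columns
\[
\mathbf{w}_j=\prod_{i<j}\frac{Y-y_i}{y_j-y_i}\,\be_j,
\]
where $i<j$ always refers to indices in one block. Hence, in the ring \eqref{eq:loc},
\[
f=r_f(y)\prod_jc(\mathbf{w}_j)^{\lambda_j}
\]
with a rational function $r_f$. To compute $r_f$, represent $f$ by a polynomial of weight $\lambda$, take $Y$ diagonal, and substitute $g_{ij}=c(\be_i)c(\be_j)/(y_i+y_j)$. By weights, a surviving monomial contains $g_{ij}$ at most $m_{ij}$ times, where $m_{ij}=\min(\lambda_i,\lambda_j)$ for $i\ne j$ and $m_{ii}=\lfloor\lambda_i/2\rfloor$. So $r_f\prod(y_i+y_j)^{m_{ij}}$ is a polynomial, the product being over the coordinates of $Q$.

At $y=0$, the numerator of $c(\mathbf{w}_j)$ equals $c(\be_1)Y_{1,2}\cdots Y_{j-1,j}$. It is therefore not divisible by any difference of two $y_i$. By \eqref{eq:loc}, $f$ has no pole along $y_i=y_j$. It follows that
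\[
r_f\in\C[y]\,r_0,\qquad r_0=\prod_{i<j}(y_i-y_j)^{\lambda_j}\Big/\prod(y_i+y_j)^{m_{ij}}.
\]
With the degrees of \S\ref{subsec:cov}, the function $r_0\prod_jc(\mathbf{w}_j)^{\lambda_j}$ has degree
\[
\sum_j\bigl(\lambda_j-2\lfloor\lambda_j/2\rfloor\bigr)\quad\text{or}\quad
\sum_{j}(2j-1)(\lambda_j^++\lambda_j^-)-2\sum_{i,j}\min(\lambda_i^+,\lambda_j^-),
\]
according as $F=\R$ or $\C$. Counting by columns, we see that this is $d$. As $f_\lambda$ is non-zero of degree $d$, the function $r_{f_\lambda}$ is a non-zero constant multiple of $r_0$.
\end{proof}

\subsection{Cyclicity}

\begin{prop}\label{prop:graded}
The space $(\cP/\gp_H\cP)^{K_H}$ is spanned by $\theta_\lambda(t_\lambda)$.
\end{prop}

\begin{proof}
For an equivariant $R$-module $M$, put $T(M)=(M\otimes U^I)^\bG$. This is an exact functor to $\cA$-modules. Let $\bar R$ be the quotient of $R$ by the ideal generated by its invariants of positive degree. Then $\cN$ is an $\bar R$-module, because $\gu$ consists of nilpotent elements.

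We first show that $T_\Pi$ is a quotient of $T(\cN)$ for large $\ell$. The space $(R\otimes\mathrm{End}\,U^I)^\bG$ is spanned by the products of a permutation, a monomial in the $z_a$, and traces of powers of $Y$. By Schur-Weyl duality, those of polynomial degree at most $\ell-\#I$ are linearly independent. Hence
\[
\cA\otimes_{\C[\gS]}S^\mu\longrightarrow T(\bar R\otimes V_\mu^*)
\]
is surjective, and is bijective in these degrees. Choose $\ell$ so large that $T_\Pi$ vanishes in all higher degrees. Then $T_\Pi$ is a quotient of $T(\bar R\otimes V_\lambda^*)$. By Lemma \ref{lem:Broer}, the kernel of $T(\bar R\otimes V_\lambda^*)\to T(\cN)$ is generated in positive degrees by modules $S^\mu$ with $\mu\le\lambda$. These map to zero in $T_\Pi$, as required.

By Lemma \ref{lem:reduce}, it now suffices to show that $\theta_\lambda[t_\lambda]$ spans $B(T(\cN))$. The part of $\C[Q\times U^*]=\Sym(Q^*)\otimes\Sym(U)$ with the central character of $U^I$ is the space of $\gS$-coinvariants of $\bigoplus_\gm U^I$, through the maps $\theta_\gm$. Under this identification, the multiples of \eqref{eq:U} give exactly the second family of relations defining $B$. Thus
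\[
B(T(\cN))=\bigl(\cN\otimes\C[Q\times U^*]/\eqref{eq:U}\bigr)^\bG.
\]
By Lemma \ref{lem:ci}, the Koszul complex of \eqref{eq:U} on $\C[\gu\times Q\times U^*]$ is a finite resolution of $A_0$. Its terms are tensor products of $\C[\gu]$ with $\bG$-modules, so they have no higher $\cH^i$ by Lemma \ref{lem:Broer}. Hence $\cH^i(A_0)=0$ for $i>0$, and $\cH^0(A_0)=\cN\otimes\C[Q\times U^*]/\eqref{eq:U}$. This gives
\[
B(T(\cN))=A_0^{(\lambda)}.
\]
Here $\theta_\lambda[t_\lambda]$ corresponds to a non-zero multiple of $f_\lambda$. Indeed $t_\lambda\in\mathrm{Hom}_\bG(V_\lambda,U^I)$ sends the highest weight vector to a non-zero multiple of the column antisymmetrization of $\be_\lambda$.

Finally, since $A$ is free over $\C[y]$, the kernel of $A\to A_0$ has a filtration by copies of $A_0$, finite in each degree. So it has no $\cH^1$, and $A^{(\lambda)}\to A_0^{(\lambda)}$ is surjective. Lemma \ref{lem:semi} completes the proof.
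\end{proof}

Put $\eta=1/2$ for even $n$ and $\eta=0$ for odd $n$, and let $\zeta=(\eta-Y_1,-Y_2)$. We define the space of trivial relations by
\[
\cV^{\rm triv}=\gh^1\cV+\sum_{h\in K_H}(h-1)\cV.
\]

\begin{prop}\label{prop:cyclic}
For $v\in\cV_k$ there is a polynomial $P$ of degree at most $(k-d)/2$ with $v-P(\zeta)v_0\in\cV^{\rm triv}$. If the class of $v$ in $\gr_k\cV$ is the image of $p\in\cP_k$, then the homogeneous part of $P$ of degree $(k-d)/2$ can be chosen to depend only on $p$, and not on $\nu$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:graded} and Nakayama's lemma, $(\cP/\gp_H^1\cP)^{K_H}$ is generated by $\theta_\lambda(t_\lambda)$ over $\C[Y_1,Y_2]$. Hence $p$ is congruent to $P_0(-Y_1,-Y_2)\theta_\lambda(t_\lambda)$ modulo $\gp_H^1\cP+\sum_{h\in K_H}(h-1)\cP$, where $P_0$ is zero or homogeneous of degree $(k-d)/2$. So $v-P_0(\zeta)v_0\in\cV^{\rm triv}+\cV_{k-1}$, and we conclude by induction on $k$.
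\end{proof}

\section{Archimedean Bump-Friedberg integrals}\label{sec:BF}

\subsection{The zeta integrals}
Let $\cV^\infty=\Pi\mathbin{\hat\otimes}\cS(V)$ be the space of $\Pi$-valued Schwartz functions on $V$. It contains $\cV$ as a dense subspace. For $v\in\cV^\infty$ and $h\in H$, let $v\{h\}$ be the value at $h$ of the Whittaker function $v(e_nh)$. Thus $(W\otimes\Phi)\{h\}=W(h)\Phi(e_nh)$. The Bump-Friedberg integral is
\[
Z(s,v)=\int_{(N\cap H)\backslash H}v\{h\}\chi_s(h)\,dh,\qquad\chi_s=\Delta_1^{s_1-\eta}\Delta_2^{s_2}.
\]
It satisfies $Z(s,hv)=\chi_s(h)^{-1}Z(s,v)$. Therefore
\begin{equation}\label{eq:equiv}
Z(s,P(\zeta)v)=P(s)Z(s,v),\qquad Z(s,\cV^{\rm triv})=0.
\end{equation}
Let $w_0$ be the antidiagonal permutation matrix and $\widetilde W(g)=W(w_0{}^tg^{-1})$. Let $\widehat\Phi$ be the self-dual Fourier transform, taken with $\psi$ for even $n$ and with $\psi^{-1}$ for odd $n$. We write $v\mapsto\tilde v$ for the map $W\otimes\Phi\mapsto\widetilde W\otimes\widehat\Phi$, and $\widetilde\bL$ for the factor $\bL$ of the contragredient of $\Pi$.

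\begin{prop}[{\cite[Theorem 1.1, Propositions 2.2 and 2.4]{JLS}}]\label{prop:JLS}
The following hold for all $\nu\in\C^r$.

(i) The integral converges absolutely for $\re s_j>-j\min_i\re\nu_i$ $(j=1,2)$. On each product of closed vertical strips in this region, it is bounded by a continuous seminorm of $v$.

(ii) $Z(s,v)/\bL(s)$ extends to a continuous function of $(s,\nu,v)$ which is holomorphic in $(s,\nu)\in\C^2\times\C^r$.

(iii) $Z(1-s,\tilde v)/\widetilde\bL(1-s)=\varepsilon Z(s,v)/\bL(s)$, where $1-s=(1-s_1,1-s_2)$ and
\[
\varepsilon=\omega_\Pi(-1)^n\varepsilon(s_1,\Pi,\psi)\varepsilon(s_2,\Pi,\wedge^2,\psi).
\]

(iv) If $\max_i\re\nu_i<\min_i\re\nu_i+1/2$, then for each $s\in\C^2$ the linear form $Z(s,\cdot)/\bL(s)$ is non-zero.
\end{prop}

Here $\omega_\Pi$ is the central character. For our $\psi$, the factor $\varepsilon$ is a non-zero constant. The results are stated in \cite{JLS} for pure tensors, and they extend to $\cV^\infty$ by continuity.

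\subsection{Spaces of Mellin transforms}
Let $\rho$ be a semisimple representation of the Weil group, and $\cF$ a Fr\'echet space. Following \cite{Ja}, let $\cL(\rho;\cF)$ be the Fr\'echet space of $\cF$-valued meromorphic functions $f$ with the following properties. The quotient $f(s)/L(s,\rho)$ is entire, and $Pf$ is bounded on a closed vertical strip whenever $P$ is a polynomial such that $P(s)L(s,\rho)$ has no pole there. We put $\cL(\rho)=\cL(\rho;\C)$, and $L(s,0)=1$.

The space $\cL(\rho_1,\rho_2)=\cL(\rho_1;\cL(\rho_2))$ has a symmetric description. It consists of the entire multiples $f$ of $L(s_1,\rho_1)L(s_2,\rho_2)$ such that $P_1(s_1)P_2(s_2)f$ is bounded on a product of two strips whenever $P_j(s_j)L(s_j,\rho_j)$ has no pole in the $j$-th strip for $j=1,2$.

Let $\phi$ be the Langlands parameter of $\Pi$. By \cite[Theorem 2.6]{Ja}, every element of $\cL(\phi)$ has the form
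\begin{equation}\label{eq:Jacquet}
\int_{F^\times}W(\diag(t,1,\dots,1))|t|^{s-(n-1)/2}\,d^\times t\qquad(W\in\Pi).
\end{equation}
The next lemma is \cite[Lemma 12.2]{Ja} when $\cF=\C$.

\begin{lem}\label{lem:split}
We have $\cL(\rho;\cF)=\cL(0;\cF)+L(s,\rho)\cL(0;\cF)$.
\end{lem}

\begin{proof}
The right side is contained in the left by Stirling's formula. Let $f\in\cL(\rho;\cF)$. Let $c_1,c_2,\dots$ be the poles of $L(s,\rho)$, so that $\re c_j\to-\infty$. Let $\|\cdot\|_j$ be an increasing sequence of seminorms defining $\cF$.

For $t>1$ put $\varphi(s)=t^{c_j-s}e^{(s-c_j)^2}$, and let $f_j$ be $\varphi$ times the principal part of $f/\varphi$ at $c_j$. Then $f-f_j$ is holomorphic at $c_j$. The coefficients of this principal part are polynomials in $\log t$. So we can choose $t$ such that $\|f_j(s)\|_j\le2^{-j}e^{-(\mathrm{Im}\,s)^2/2}$ for $\re c_j+1\le\re s\le j$.

The sum $f'=\sum f_j$ has the same principal parts as $f$, and is $O(e^{-(\mathrm{Im}\,s)^2/2})$ at infinity in strips. Hence $f-f'$ and $f'/L(s,\rho)$ lie in $\cL(0;\cF)$.
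\end{proof}

\subsection{Auxiliary lemmas}
Put $\epsilon=2/[F:\R]$ and
\[
w_1=(\epsilon,\epsilon),\qquad w_2=(0,\epsilon),\qquad n_1=n(n+1)/2,\qquad n_2=n(n-1)/2.
\]
The quotient $q_i(s)=\bL(s+w_i)/\bL(s)$ is a polynomial of degree $n_i$, and its homogeneous part of top degree does not depend on $\nu$.

\begin{lem}\label{lem:shift}
For $i=1,2$ there is $D_i\in U(\g)\otimes\C[V]$, independent of $\Pi$, such that $D_i\cV_k\subset\cV_{k+2n_i}$ and $Z(s,D_iv)=Z(s+w_i,v)$ for all $v\in\cV^\infty$.
\end{lem}

\begin{proof}
For $X\in\mathrm{M}_n(F)$ put $X_0=\frac12(X-JXJ)$. For $x\in V$, let $M(X,x)$ be the matrix whose $j$-th row is $xX_0^{n-j}$. It commutes with $J$, and $M(h^{-1}Xh,xh)=M(X,x)h$ for $h\in H$. For $X^\circ=\sum_jE_{j+1,j}$ we have $M(X^\circ,e_n)=1$.

The function $|\det M(X,x)_i|^\epsilon$ is a polynomial in the real coordinates of $X$ and $x$. It is homogeneous in $X$ of degree $p=2\sum_{j\equiv i\,(2)}(n-j)$. Its total degree is $2n_i$ when $X$ and $x$ have degrees $2$ and $1$. We regard it as an element of $\Sym^p(\g)\otimes\C[V]$, through the pairing $\tr_{F/\R}\tr(XY)$. Its symmetrization $D(x)\in U_p(\g)$ satisfies $\mathrm{Ad}(h)D(xh)=|\det h_i|^\epsilon D(x)$. Hence
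\[
(D(W\otimes\Phi))\{h\}=|\det h_i|^\epsilon\,\bigl(D(e_n)hW\bigr)(1)\,\Phi(e_nh).
\]

Taking $h=\diag(t^{n-1},\dots,t,1)$ in the equivariance of $D$, we see that $D(e_n)$ has height $p$, where $E_{a,b}$ has height $b-a$. Expand $D(e_n)$ in Poincar\'e-Birkhoff-Witt monomials, with the positive root vectors on the left. Applied to a Whittaker function and evaluated at $1$, these root vectors act through $d\psi$. So a monomial contributes only if all its positive roots are simple. Having height $p$ and degree at most $p$, it is then a product of $p$ simple root vectors. These terms together give $(2\pi\sqrt{-1})^p$ times the value of the principal symbol at $X^\circ$, and this value is $1$.

Thus $D_i=(2\pi\sqrt{-1})^{-p}D$ multiplies $v\{h\}$ by $|\det h_i|^\epsilon$.
\end{proof}

Let $\cI=\{Z(\cdot,v)\mid v\in\cV^\infty\}$. We write $\mathsf{M}\varphi$ for the Mellin transform of $\varphi\in C_c^\infty(\R_+)$. The next lemma follows the usual argument for Kirillov models.

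\begin{lem}\label{lem:cut2}
For $f\in\cL(\phi)$ and $\varphi\in C_c^\infty(\R_+)$, we have $f(s_1)\mathsf{M}\varphi(s_2)\in\cI$.
\end{lem}

\begin{proof}
Let $H_j=H\cap\GL(j,F)$, with $\GL(j,F)$ in the upper left corner. Let $V_j$ be the span of $e_j,e_{j-2},\dots$. Put $\mu_j(h)=\prod_{j<i\le n}|\det h_{(i)}|^{-1}$, where $h_{(i)}$ is $h_1$ or $h_2$ according to the parity of $i$. For $2\le j\le n$ and a $\Pi$-valued Schwartz function $v$ on $V_j$, put
\[
Z_j(s,v)=\int_{(N\cap H_j)\backslash H_j}v(e_jh)(h)\,\chi_s(h)\mu_j(h)\,dh.
\]
Then $Z_n=Z$. We show that, for $3\le j\le n$, every $Z_{j-1}(s,v)$ is of the form $Z_j(s,v')$.

Write $v(x)=\int_{V_{j-1}}\psi(\sum_i x_it_i)\check v(t)\,dt$, and put $W=\int\Pi(1+\sum_it_iE_{i,j})\check v(t)\,dt$. Then $W(h)=v(e_{j-1}h)(h)$ for $h\in H_{j-1}$. As $\dim V_j\ge2$, there is near $e_j$ a smooth map $x\mapsto h_x\in\mathrm{SL}(V_j)\subset H_j$ with $e_jh_x=x$. Put $v'(x)=\alpha(x)\Pi(h_x)^{-1}W$, with a bump function $\alpha$. In the coordinates $h=h'h_x$, with $h'\in H_{j-1}$, we have $\mu_j(h)dh=\mu_{j-1}(h')dh'dx$ up to a constant. So $Z_j(s,v')=Z_{j-1}(s,v)$ if $\alpha$ is suitably normalized.

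Finally let $j=2$, and take $v(xe_2)=\alpha(x)\Pi(\diag(x,x,1,\dots,1))^{-1}W$ with $\alpha\in C_c^\infty(F^\times)$ and $W\in\Pi$. For a suitable $\alpha$, the integral $Z_2(s,v)$ is $\mathsf{M}\varphi(s_2)$ times \eqref{eq:Jacquet} at $s_1$.
\end{proof}

\begin{lem}\label{lem:cut1}
For $v\in\cV^\infty$ and $\varphi\in C_c^\infty(\R_+)$, there is $v'\in\cV^\infty$ with $v'\{h\}=\varphi(\Delta_1(h))\,v\{h\}$ for all $h\in H$.
\end{lem}

\begin{proof}
Let $m=\lceil n/2\rceil$. The additive group $\mathrm{M}_m(F)$ acts on $\cV^\infty$, smoothly and with polynomial growth, by
\[
(t\cdot v)(x)=\psi\Bigl(\sum_ix_{2i-1}t_{im}\Bigr)\,\Pi\Bigl(1+\sum_{i}\sum_{2j\le n}t_{ij}E_{2i-1,2j}\Bigr)v(x),
\]
where the first factor is omitted for even $n$. For odd $n$ we replace $h_2$ by $\diag(h_2,1)$ in this proof. Then $h(t\cdot v)=(h_1th_2^{-1})\cdot hv$. Also $(t\cdot v)\{1\}=\psi(\tr t)v\{1\}$ for upper triangular $t$.

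For a Schwartz function $\alpha(\xi)=\int\check\alpha(t)\psi(\tr\xi t)\,dt$ on $\mathrm{M}_m(F)$, put $\alpha*v=\int\check\alpha(t)\,t\cdot v\,dt$. The tempered distribution $\alpha\mapsto(\alpha*v)\{1\}$ is annihilated by the functions $\tr_{F/\R}\tr((\xi-1)t)$ with $t$ upper triangular. These are the affine linear equations of the space $\Xi$ of upper unitriangular matrices. So the distribution depends only on $\alpha|_\Xi$.

We have $(\alpha*v)\{h\}=(\alpha^h*hv)\{1\}$, where $\alpha^h(\xi)=\alpha(h_2^{-1}\xi h_1)$. The function $\beta(\xi)=\varphi(|\det\xi|)$ is a multiplier of the Schwartz space, and $\beta^h$ equals the constant $\varphi(\Delta_1(h))$ on $\Xi$. Therefore
\[
((\beta\alpha)*v)\{h\}=\varphi(\Delta_1(h))\,(\alpha*v)\{h\}.
\]
By the Dixmier-Malliavin theorem \cite{DM}, the vectors $\alpha*v$ span $\cV^\infty$.
\end{proof}

\subsection{Main results}
In the three theorems, $F=\R$ or $\C$, $n\ge2$, and $\Pi$ is any irreducible generic representation of $\GL(n,F)$.

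\begin{thm}\label{thm:finite}
(i) For every $k\ge0$,
\[
\{Z(s,v)\mid v\in\cV_k\}=\{P(s)\bL(s)\mid P\in\C[s_1,s_2],\ \deg P\le(k-d)/2\}.
\]
For $k<d$, both sides are zero.

(ii) A vector $v\in\cV$ satisfies $Z(\cdot,v)=0$ if and only if $v\in\cV^{\rm triv}$. Thus $Z$ induces an isomorphism $\cV/\cV^{\rm triv}\cong\C[s_1,s_2]\,\bL$.

(iii) We have $Z(s,v_0)=C\bL(s)$ with a constant $C\ne0$. The test vectors in $\cV$ are exactly the elements of $C^{-1}v_0+\cV^{\rm triv}$. Among them is a pure tensor $W\otimes\Phi\in\cV_d$.
\end{thm}

\begin{thm}\label{thm:min}
Suppose that the lengths in every column pair differ by at most one. (For $F=\R$, this means that no odd $\kappa_i$ is repeated.) Then there is a test vector $W\otimes\Phi\in\cV_d$ with $W\in\tau$. If the condition fails, then $Z(s,W\otimes\Phi)=0$ for all $W\in\tau$ and $\Phi\in\cS(V)$.
\end{thm}

\begin{thm}\label{thm:smooth}
We have $\{Z(s,v)\mid v\in\cV^\infty\}=\cL(\phi,\wedge^2\phi)$.
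\end{thm}

\begin{rem}
Theorem \ref{thm:finite} shows that Proposition \ref{prop:JLS} (iv) holds for every irreducible generic $\Pi$. It also shows that, for every $s\in\C^2$, each $(\gh,K_H)$-equivariant map $\cV\to\chi_s^{-1}$ is a multiple of $Z(s,\cdot)/\bL(s)$, and so is continuous.
\end{rem}

\begin{rem}
By Proposition \ref{prop:JLS} (iii), every test vector satisfies $Z(1-s,\tilde v)=\varepsilon\widetilde\bL(1-s)$. For $\GL(4,\R)$ this is the second identity proved in \cite{HIM}. All test vectors of \cite{HIM} lie in $\cV_d$. In their case 2-(f), and in their case 3-(b) with $\kappa_1>\kappa_2$, they differentiate the Whittaker function. By Theorem \ref{thm:min}, one can instead stay in the minimal $K$-type and use a polynomial of degree two in $\Phi$.
\end{rem}

\subsection{Proof of Theorem \ref{thm:finite}}
By Proposition \ref{prop:JLS} (ii), the function $\Theta(s,\nu)=Z(s,v_0(\nu))/\bL(s)$ is entire on $\C^2\times\C^r$. We show that it does not depend on $s$.

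Let $\nu$ be imaginary. By Proposition \ref{prop:cyclic} and \eqref{eq:equiv}, each $Z(s,v)/\bL(s)$ with $v\in\cV$ is a polynomial multiple of $\Theta(s,\nu)$. As $\cV$ is dense, Proposition \ref{prop:JLS} (iv) shows that $\Theta(\cdot,\nu)$ has no zeros.

Apply Proposition \ref{prop:cyclic} to $D_iv_0\in\cV_{d+2n_i}$. The class of this vector is the image of an element of $\cP$ independent of $\nu$, namely the product of $\theta_\lambda(t_\lambda)$ and the symbol of $D_i$ modulo $\gk$. Lemma \ref{lem:shift} gives
\[
q_i(s)\Theta(s+w_i,\nu)=P_i(s)\Theta(s,\nu),
\]
where the part of $P_i$ of degree $n_i$ does not depend on $\nu$. The rational function $P_i/q_i$ has neither zeros nor poles, so it is a non-zero constant $r_i$. Comparing the parts of degree $n_i$, we see that $r_i$ does not depend on $\nu$.

For $1\le\re s_1,\re s_2\le1+\epsilon$, Proposition \ref{prop:JLS} (i) and Stirling's formula give $\log|\Theta(s,\nu)|\le C'(1+\|s\|)$. The vectors $w_1,w_2$ generate $\epsilon\Z^2$, so a bound of this form holds on $\C^2$. A holomorphic logarithm of $\Theta(\cdot,\nu)$ is therefore affine linear:
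\[
\Theta(s,\nu)=C(\nu)\exp(a(\nu)\cdot s).
\]
The vector $a(\nu)$ is continuous in $\nu$, and $\exp(a(\nu)\cdot w_i)=r_i$. Hence $a(\nu)=a$ is constant for imaginary $\nu$.

To see that $a=0$, put $W^\sharp(g)=\widetilde W(J\bar gJ)$ and $\Phi^\sharp(x)=\widehat\Phi(\bar x)$. Then $W^\sharp$ lies in the $\psi$-Whittaker model of $\Pi_{-\nu}$, whose factor $\bL$ is $\widetilde\bL$. The substitution $h\mapsto\bar h$ gives $Z(s,v^\sharp)=Z(s,\tilde v)$. The automorphism $g\mapsto J\,{}^t\bar g^{-1}J$ is inner on $K$, and the Fourier transform preserves $\C[V]_{\le b}\Phi_0$. So $v\mapsto v^\sharp$ preserves the filtrations. By Proposition \ref{prop:cyclic}, $Z(s,v_0^\sharp)/\widetilde\bL(s)$ is a constant multiple of $\Theta(s,-\nu)$. The functional equation now shows that $\Theta(s,\nu)$ is a constant multiple of $\Theta(1-s,-\nu)$. Hence $a=-a$, and $a=0$.

Thus the derivatives of $\Theta$ in $s$ vanish for imaginary $\nu$, and so for all $\nu$. For our given $\Pi$, this means that $Z(s,v_0)=C\bL(s)$. If $v\in\cV_k$ and $P$ are as in Proposition \ref{prop:cyclic}, then
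\[
Z(s,v)=C\,P(s)\bL(s).
\]
By Lemma \ref{lem:cut2} and density, $Z$ is not zero on $\cV$, so $C\ne0$.

This proves (i), since $P(\zeta)v_0\in\cV_{d+2\deg P}$ for every $P$. If $Z(\cdot,v)=0$, then $P=0$ and $v\in\cV^{\rm triv}$. This proves (ii), and the description of the test vectors in (iii). Finally, $\cV_d$ is spanned by pure tensors. One of them has a non-zero integral, which is a constant multiple of $\bL$ by (i). \qed

\subsection{Proof of Theorem \ref{thm:min}}
Under the stated condition, the factors \eqref{eq:factor} do not involve $Y$. Hence $v_0\in\tau\otimes\C[V]_{\le d}\Phi_0$. Some pure tensor in this space has a non-zero integral, and Theorem \ref{thm:finite} (i) applies to it.

Conversely, suppose that $Z$ is not zero on $\tau\otimes\cS(V)$. By density, $(\tau\otimes\C[V])^{K_H}\ne0$. As in the proof of Lemma \ref{lem:reduce}, this space is spanned by the vectors $\theta_\gm(t_\lambda)$. So $S^\lambda$ has a non-zero vector fixed by the stabilizer of some matching. By Schur-Weyl duality, $V_\lambda$ then occurs in $\Sym(Q^*)\otimes\Sym(U)$.

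Now $Q^*$ is $\Sym^2U$ or $U^+\otimes U^-$. By the formulas of Littlewood and Cauchy, the constituents of $\Sym(Q^*)$ have equal lengths in every column pair. By Pieri's rule, tensoring with $\Sym(U)$ adds at most one box to each column. Hence the condition holds. \qed

\subsection{Proof of Theorem \ref{thm:smooth}}
We first show that $\cI\subset\cL(\phi,\wedge^2\phi)$. Let $v\in\cV^\infty$, and let $w=pw_1$ with an integer $p\ge0$. Lemma \ref{lem:shift} holds equally for $\psi^{-1}$. So there is $v'\in\cV^\infty$ with $Z(s,\tilde v')=Z(s+w,\tilde v)$. Using the functional equation twice, we get
\[
Z(s+w,v')=b(s)Z(s,v),\qquad b(s)=\frac{\bL(s+w)}{\bL(s)}\cdot\frac{\widetilde\bL(1-s)}{\widetilde\bL(1-s-w)}.
\]
Here $b(s)=b_1(s_1)b_2(s_2)$ with non-zero polynomials $b_1,b_2$.

Take two strips and polynomials $P_1,P_2$ as in the definition of $\cL(\phi,\wedge^2\phi)$. The function $P_1P_2Z(s,v)$ is holomorphic on slightly wider strips, by Proposition \ref{prop:JLS} (ii). For large $p$, its product with $b$ is bounded there, by \eqref{eq:equiv} and Proposition \ref{prop:JLS} (i). Apply the maximum principle in each variable, on small discs around the zeros of $b_1$ and $b_2$. This shows that $P_1P_2Z(s,v)$ is bounded on the given strips.

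For the opposite inclusion, put $L_1=L(s_1,\Pi)$, $L_2=L(s_2,\Pi,\wedge^2)$ and $\cL_0=\cL(0,0)$. Two applications of Lemma \ref{lem:split} give
\begin{equation}\label{eq:four}
\cL(\phi,\wedge^2\phi)=\cL_0+L_1\cL_0+L_2\cL_0+L_1L_2\cL_0.
\end{equation}
An element of $\cL_0$ is the Mellin transform of a function on $\R_+^2$ which decreases faster than every monomial. Such a function can be integrated against the action of the central subgroup $\exp(\R Y_1+\R Y_2)$ of $H$ on $\cV^\infty$. Hence $\cL_0\,\cI\subset\cI$.

Moreover, $\cL_0$ is a smooth Fr\'echet representation of $\R_+$, with $t$ acting by $t^{s_j}$. Let $\Omega\subset\R_+$ be open and non-empty. The Dixmier-Malliavin theorem allows arbitrarily small supports \cite[Theorem 3.3]{DM}. So, for $j=1,2$,
\begin{equation}\label{eq:DM}
\cL_0=\sum_{\varphi\in C_c^\infty(\Omega)}\mathsf{M}\varphi(s_j)\,\cL_0.
\end{equation}

We now treat the four terms of \eqref{eq:four}. Theorem \ref{thm:finite} gives $L_1L_2\cL_0\subset\cI$. The space $\cL(\phi)$ contains $L_1$ and all $\mathsf{M}\varphi$. So Lemma \ref{lem:cut2} and \eqref{eq:DM} give $\cL_0+L_1\cL_0\subset\cI$.

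For the remaining term, let $k_1,k_2$ be the inverse Mellin transforms of $L_1,L_2$. They are continuous, and $k_1$ has no zero on some open interval $\Omega$. Let $v$ be a test vector. By Mellin inversion, the image of the measure $v\{h\}\Delta_1(h)^{-\eta}dh$ under $(\Delta_1,\Delta_2)$ is $k_1(t_1)k_2(t_2)\,d^\times t_1d^\times t_2$. For $\varphi\in C_c^\infty(\Omega)$, apply Lemma \ref{lem:cut1} to $v$ and $\varphi/k_1$, which is smooth because $k_1$ is. The resulting vector has integral $\mathsf{M}\varphi(s_1)L_2$. By \eqref{eq:DM} we obtain $L_2\cL_0\subset\cI$. \qed

\end{document}
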